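\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\mpl}{M_{\rm pl}}
\newcommand{\Ld}{\Lambda_{\rm dressed}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bl}{\bar{\lambda}}

\begin{document}

\title{\bf The Exact $1/N$ Gravitational Correction\\
to the Inflationary $\eta$-Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the gravitational loop correction to the slow-roll parameter $\eta$
in the theory of $N$ massive scalars minimally coupled to Einstein gravity. We
define $\eta$ gauge invariantly, through the scaling exponent of the de Sitter
wavefunction at an extremum of the potential. The complete $1/N$ correction,
with the species loops resummed and with no expansion in mass or curvature,
reduces to a spectral integral of a single scalar bubble. At one loop this
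integral vanishes identically in dimensional regularization, finite part
included. With a covariant cutoff $\Lambda$ it gives
$\delta\eta=-3\eta\,(\Lambda^2+m^2+H^2/3)/(16\pi^2\mpl^2)$, with no logarithm.
At the species cutoff this is $\delta\eta\simeq-3\eta/(16\pi^2N)$. It replaces
the estimate $\delta\eta\sim1/N$ and removes the associated lower bound on the
number of fields.
\end{abstract}

\section{Introduction}

The near scale invariance of the CMB spectrum requires the inflaton to be light
compared with the Hubble rate, $|\eta|=|m^2|/3H^2\lesssim10^{-2}$. The
$\eta$-problem is the question of whether this hierarchy is stable. In its
top-down form it concerns Planck suppressed operators supplied by a UV
completion. In its bottom-up form, which is our subject, it concerns the loops
of the low energy theory itself.

Ashoorioon, Danielsson and Sheikh-Jabbari \cite{ADS} studied the bottom-up
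problem for $N$ light scalars. From flat space power counting they estimated
that graviton loops induce a term $(\Lambda/\mpl)^2R\phi^2$. Taking $\Lambda$ to
be the species cutoff $\Ld=\mpl/\sqrt N$ \cite{Dvali}, they obtained
\begin{equation}\label{old}
\delta\eta\simeq\frac{4\xi}{N},
\end{equation}
with $\xi$ an undetermined number of order one, and concluded that slow roll is
safe for $N\gtrsim100$.

A stronger qualitative statement is well known. Graviton loops respect the
shift symmetry of a massless scalar, so their contribution to $\eta$ must vanish
with $m^2$ \cite{Smolin,KLS}. This argument does not determine the contribution
for $m^2\neq0$, and several calculations go beyond it. The one loop logarithmic
divergences are known on any background \cite{BKK,KS}. In flat space, Laiho and
Ratliff found that the dimensionally regulated one loop mass shift is gauge
independent and equal to zero \cite{LR}, but a flat space mass shift does not
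see $R\phi^2$. In de Sitter space, Glavan, Miao, Prokopec and Woodard have
obtained the renormalized off-shell self-mass for any $m$ in a particular
noncovariant gauge \cite{GMPW}, as part of a program to construct gauge
independent exchange potentials \cite{GMPW2}. In anti-de Sitter space, Giombi,
Sleight and Taronna treated the scalar-graviton bubble in de Donder gauge by
spectral methods \cite{GST}. On the sphere, Bourne, Castro, Fliss, Knighton and
Law computed the first gravitational correction to the free energy of a massive
scalar and discussed its mass and radius renormalization \cite{BCFKL}.

In this work we compute the gauge invariant correction to $\eta$ itself on the
curved background. There are three results, which to our knowledge are new.
\begin{itemize}
\item[\emph{i)}] A formula for the full order $1/N$ correction, to all orders
in $N\Lambda^2/\mpl^2$, in the mass and in the curvature, eq.~\eqref{master}.
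\item[\emph{ii)}] A non-renormalization theorem at one loop: in dimensional
regularization the correction is exactly zero at any mass and curvature,
eq.~\eqref{zero}. The result of \cite{LR} is its flat limit.
\item[\emph{iii)}] The sign and value of the correction in the presence of a
cutoff, eqs.~\eqref{eta1} and \eqref{etaN}, which replace \eqref{old}.
\end{itemize}
As in the loop analysis of \cite{ADS}, we expand about $\phi_a=0$ and leave out
scalar self-interactions.

The paper is organized as follows. In section 2 we define the observable, set
up the $1/N$ expansion and obtain \emph{i)} and \emph{ii)}. In section 3 we
introduce the cutoff and turn to $\eta$ and the $R\phi^2$ term. Section 4
contains a comparison with the known counterterms and the limits of the
analysis. The loop integrals are evaluated in the appendix.

\section{Loop analysis of the many-field model in curved space}

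Consider the Euclidean action in $D$ dimensions
\begin{equation}\label{action}
S=\int d^DX\sqrt g\left[-\frac12\mpl^{D-2}R+V_0
+\frac12\sum_{a=1}^N\Big((\partial\phi_a)^2+M_a^2\phi_a^2\Big)\right].
\end{equation}
One of the fields, denoted $\phi$ and of mass $m$, is the inflaton.

Off-shell couplings depend on the gauge, so we first need an invariant meaning
for $\eta$. In four dimensional de Sitter space the term of the late time
Bunch-Davies wavefunction that is quadratic in $\phi$ has a nonlocal kernel
proportional to $k^{2\Delta-3}$. At tree level $\Delta(3-\Delta)=m^2/H^2$, and
the tilt of the spectrum is $2(3-\Delta)\simeq2\eta$
\cite{Maldacena,LSL}. We therefore define
\begin{equation}\label{etadef}
\eta\equiv\tfrac13\Delta(3-\Delta).
\end{equation}
An induced term $\frac12\xi R\phi^2$ would shift this quantity by $4\xi$, so it
measures the effect estimated in \eqref{old}. In perturbation theory the
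wavefunction is the continuation $L^2\to-1/H^2$ of the path integral on
hyperbolic space of radius $L$ \cite{Maldacena,HS,AAFK}. We compute on
hyperbolic space, where the loops are infrared finite and
$\langle\phi\phi\rangle$ falls as $e^{-\Delta r/L}$, and continue at the end.

\subsection{Tree level propagators and vertices}

We use units $L=1$ and the abbreviations
\begin{equation}
d=D-1,\qquad n=\frac{D-2}{2},\qquad x=m^2L^2,\qquad \kappa^2=(\mpl L)^{2-D}.
\end{equation}
Let $r$ be the distance from a point $X$ in the background metric $\bar g$, and
put $c=\cosh r$ and $\rho=c^2-1$. On functions of $c$ the Laplacian and the
volume integral are
\begin{equation}
\cL F=\rho F''+DcF',\qquad \cI[F]=\Omega\int_1^\infty dc\,\rho^nF,
\end{equation}
where $\Omega$ is the area of the unit $d$-sphere. We assume $x>-d^2/4$, which
corresponds to $\eta<3/4$, and let $\Delta_0$ be the larger root of
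$\Delta_0(\Delta_0-d)=x$. Three radial functions are needed:
\begin{align}
\cL G&=xG, & \Omega\rho^{n+1}G'&\to-1\ \ (c\to1), & G&\sim c^{-\Delta_0},
\nonumber\\
\cL\Phi&=x\Phi, & \Phi(1)&=1, & \Phi&\sim c^{\Delta_0-d},\label{radial}\\
\cL w_\nu&=-\lambda w_\nu, & w_\nu(1)&=1, & \lambda&=\nu^2+d^2/4 .\nonumber
\end{align}
Here $G$ is the scalar propagator, $\Phi$ is an on-shell external wave and
$w_\nu$, $\nu\geq0$, is the spherical function. The Plancherel measure
$d\mu(\nu)$ is normalized so that $\int d\mu\,w_\nu$ is the delta function.
Transverse traceless tensor harmonics have $-\nabla^2=\lambda+2$ and a measure
$d\mu_2$ that includes the sum over polarizations. These measures satisfy
\cite{CH}
\begin{equation}\label{measure}
d\mu_2=n(D+1)\frac{\lambda+D}{\lambda-2n}\,d\mu,\qquad
d\mu\big|_{D=4}=\frac{\lambda-2}{8\pi^2}\,\nu\tanh(\pi\nu)\,d\nu .
\end{equation}

We use an exponential parametrization and a physical gauge, in the spirit of
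\cite{MM,PV}:
\begin{equation}
g=e^{2\omega}\,\bar g\,e^{h},\qquad h^\mu{}_\mu=0,\qquad\nabla^\mu h_{\mu\nu}=0 .
\end{equation}
The quadratic Einstein action is then
\begin{equation}\label{S2}
S_2=\frac1{\kappa^2}\int\sqrt{\bar g}\left[\frac18h^{\mu\nu}(-\nabla^2-2)h_{\mu\nu}
-nd\;\omega(-\nabla^2+D)\omega\right].
\end{equation}
As usual, the propagator of the conformal mode is the inverse of its wrong sign
kinetic operator. After the rescaling $\phi\to e^{-n\omega}\phi$ the inflaton
action is $\frac12\int\sqrt{\bar g}\,\phi K\phi$, with
\begin{equation}\label{K}
K=-\nabla_\mu(e^{-h})^{\mu\nu}\nabla_\nu+xe^{2\omega}
+n\nabla_\mu\big[(e^{-h})^{\mu\nu}\partial_\nu\omega\big]
+n^2(e^{-h})^{\mu\nu}\partial_\mu\omega\,\partial_\nu\omega .
\end{equation}
The last three terms act by multiplication. The part of $K$ linear in the
fluctuations is
\begin{equation}\label{K1}
K_1=h^{\mu\nu}\nabla_\mu\nabla_\nu+\big(2x\omega+n\nabla^2\omega\big),
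\end{equation}
and we call the quadratic part $K_2$.

\subsection{Analysis at order $1/N$}

\subsubsection{The dressed graviton propagator}

The scalars appear quadratically in \eqref{action}. Hence
$\langle\phi\phi\rangle$ is the average of $K^{-1}$ over metrics, weighted by
the Einstein action and the $N$ scalar determinants. At fixed
$\mpl^{D-2}/N$ the total action for the metric is proportional to $N$
\cite{Tomboulis}. About its maximally symmetric saddle, the mean and the
covariance of $(h,\omega)$ are of order $1/N$, and higher cumulants are of order
$1/N^2$ or smaller. Only the mean and the covariance are therefore needed.

By symmetry $h$ and $\omega$ do not mix, so the covariance is given by two
functions of $\nu$. In particular
$\langle h_{\mu\nu}h^{\mu\nu}\rangle=\int d\mu_2\,\cD_2$ and
$\langle\omega(X)\omega(Y)\rangle=\int d\mu\,\cD_0\,w_\nu$. We write
\begin{equation}\label{Z}
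\cD_2=\frac{4\kappa^2}{\lambda}\,Z_2(\nu),\qquad
\cD_0=-\frac{\kappa^2}{2nd\,(\lambda+D)}\,Z_0(\nu).
\end{equation}
By \eqref{S2}, $Z_2=Z_0=1$ for the undressed graviton. In general the $Z_s$
contain all chains of species bubbles, any higher curvature terms, and any
covariant cutoff on the graviton line. They are gauge invariant, because they
come from the Hessian of an invariant action at a stationary point. We leave
them arbitrary, apart from assuming that they are nonsingular for real $\nu$.

As for the mean, $\langle h_{\mu\nu}\rangle=0$ by isotropy. All tadpoles, whether
from scalars, gravitons or ghosts, enter through the constant
$\langle\omega\rangle$ and so renormalize the radius. We define the physical
radius $L$, and with it $H$, by the mean volume element:
\begin{equation}\label{vol}
\langle\sqrt g\,\rangle=\sqrt{\bar g},\qquad\text{that is}\qquad
\langle\omega\rangle=-\frac D2\langle\omega^2\rangle .
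\end{equation}
This condition is the same in all gauges that respect the isometries. Indeed, a
diffeomorphism changes $\sqrt g$ at each order by the divergence of a vector,
and the expectation value of a vector vanishes.

\subsubsection{The on-shell scalar self-energy}

To order $1/N$ we have $\langle K^{-1}\rangle=G-G\Sigma G$, with
$\Sigma=\langle K_2\rangle-\langle K_1GK_1\rangle$. The operator $\Sigma$
commutes with the isometries, so $\Phi$ is one of its eigenfunctions. The pole
of the propagator moves to
\begin{equation}\label{pole}
\Delta(\Delta-d)=x+\delta x,\qquad\delta x=(\Sigma\Phi)(X).
\end{equation}

The standard argument for pole masses shows that $\delta x$ is gauge
independent. A change of gauge, or the rescaling of $\phi$ made above, acts as
$\phi\to(1+\tau_1+\tau_2+\dots)\phi$. Here $\tau_k$ is a differential operator
whose coefficients are of order $k$ in the fluctuations. The propagator changes
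by $\langle\tau_2\rangle G-\langle\tau_1GK_1\rangle G$, by the transpose of this,
and by $\langle\tau_1G\tau_1^{T}\rangle$. Suppose the correlators of the
fluctuations are invariant and decay exponentially, as they do in our gauge.
Then each averaged kernel falls exponentially faster than $e^{-\Delta_0r}$, and
its spectral transform is analytic at the pole of $G$. The change thus has at
most a simple pole there, whereas $\delta x$ is the coefficient of the double
pole.

From \eqref{K} and \eqref{vol}, the seagull contribution to $\delta x$ is
\begin{equation}\label{seagull}
-\frac{x}{2D}\int d\mu_2\,\cD_2+\int d\mu\,\cD_0\;n(n\lambda-2x).
\end{equation}
From \eqref{K1}, the exchange of $\omega$ contributes
$-\int d\mu\,\cD_0(n\lambda-2x)^2\,b$, where
\begin{equation}\label{b}
b(\nu)\equiv\cI[\,G\,\Phi\,w_\nu]
\end{equation}
is the on-shell scalar bubble. The exchange of $h$ can be reduced to the same
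function $b$, as we show in appendix \ref{A1}. Adding the three contributions
gives our first result:
\begin{equation}\label{master}
\boxed{\ \delta x=-\kappa^2\int d\mu\,\big(Z_2F_2+Z_0F_0\big)+O(N^{-2})\ }
\end{equation}
where
\begin{align}
F_2&=\frac{n}{2d}\;\frac{Q\,b-\lambda-2d^2+8nx}{\lambda-2n},\qquad
Q=\lambda^2+2(4x+d^2)(\lambda+2x),\label{F2}\\
F_0&=\frac{(n\lambda-2x)\big[n-(n\lambda-2x)\,b\big]}{2nd\,(\lambda+D)} .
\label{F0}
\end{align}
At $x=0$ we have $\Phi=1$ and $b=1/\lambda$, so $F_2=F_0=0$. The shift symmetry
is therefore respected mode by mode, for any dressing and any cutoff.

\subsubsection{Cancellation at one loop}

The one loop correction is obtained by setting $Z_2=Z_0=1$. With
$J\equiv x+n(n+1)$, partial fractions in $\lambda$ give
\begin{align}\label{partial}
d\,(F_2+F_0)={}&2J\left[d+\frac{n(4x+2d-1)}{\lambda-2n}
-\frac{J}{n(\lambda+D)}\right]b\nonumber\\
&+\frac{n(4nx-d^2-n)}{\lambda-2n}-\frac{J}{\lambda+D}.
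\end{align}
In appendix \ref{A2} we convert the integrals of these terms to position space.
The nonlocal ones combine into a total derivative, whose boundary value cancels
the local ones. This gives our second result:
\begin{equation}\label{zero}
\boxed{\ \Delta(\Delta-d)=m^2L^2+O(\kappa^4)\quad
\text{in dimensional regularization.}\ }
\end{equation}
It is derived for $3<D<4$ and all $x>-d^2/4$, and extends to $D\geq4$ by
analytic continuation. There is neither a pole at $D=4$ nor a finite part.

The definition \eqref{vol} could not by itself produce this cancellation. Another
definition of $L$ would rescale $M_a^2L^2$ for all the fields by one common
factor. Whatever that factor is, \eqref{zero} implies
$\eta_a/\eta_b=M_a^2/M_b^2$ at one loop.

\section{The $R\phi^2$ term and the correction to $\eta$}

Dimensional regularization discards the quadratic divergence on which
\eqref{old} rests. We now set $D=4$ and keep it.

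Consider first one loop, with $Z_2=Z_0=f(\lambda/\Lambda^2L^2)$. The cutoff
function $f\geq0$ is smooth and rapidly decreasing, with $f(0)=1$, and we
normalize $\Lambda$ by $\int_0^\infty f(u)\,du=1$. In appendix \ref{A3} we show
that
\begin{equation}\label{dxcut}
\delta x=-\frac{3x}{16\pi^2\mpl^2L^2}\Big(\Lambda^2L^2+x-\frac13\Big),
\end{equation}
up to terms that vanish as $\Lambda\to\infty$. We continue the large cutoff
expansion term by term, so that $L^2\to-1/H^2$ and $x\to-3\eta^{cl}$, where
$\eta^{cl}=m^2/3H^2$. This gives
\begin{equation}\label{eta1}
\boxed{\ \eta=\eta^{cl}\left[1-\frac{3}{16\pi^2\mpl^2}
\Big(\Lambda^2+m^2+\frac{H^2}3\Big)\right].\ }
\end{equation}
The correction is a polynomial, with no logarithm of $\Lambda$ and no
nonanalytic dependence on $m/H$. A term $\frac12\xi R\phi^2$ shifts $m^2$ by
$12\xi H^2$. The coupling induced in this scheme is therefore
$\xi=-m^2/(192\pi^2\mpl^2)$, and the coefficient of $(\Lambda/\mpl)^2R\phi^2$ is
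zero. The quadratic divergence seen in \cite{ADS} does exist, but it rescales
$\eta$ and does not shift it.

At $\Lambda=\Ld$ the species bubbles are no longer parametrically suppressed and
we must use \eqref{master}. Suppose that $Z_s\to z_s(u)$ as $\Lambda L\to\infty$
at fixed $u=\lambda/\Lambda^2L^2$, so that the $z_s$ are the flat space dressing
factors. Suppose also that $|Z_s|\leq\bar Zf$, which says that the species
enhance the graviton propagator by at most a factor $\bar Z$ below the cutoff.
Appendix \ref{A3} shows that $(\lambda-2)F_2\to5x/2$ and $(\lambda-2)F_0\to x/2$
at large $\lambda$. Dominated convergence then gives the leading term, which is
independent of $L$. Thus, at order $1/N$ and to leading order in $H/\Ld$,
\begin{equation}\label{etaN}
\frac{\delta\eta}{\eta^{cl}}=-\frac1{32\pi^2N}\int_0^\infty du\,
\big[5z_2(u)+z_0(u)\big],\qquad
|\delta\eta|\leq\frac{3\bar Z}{16\pi^2N}\,|\eta^{cl}| .
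\end{equation}
If the dressing does not reverse the sign of either propagator, graviton loops
\emph{decrease} $|\eta|$.

For a slowly rolling field the spectral weights in \eqref{master} are elementary
at any value of $\Lambda L$. To first order in $x$ (appendix \ref{A4}),
\begin{equation}\label{slow}
\frac{\delta x}{x}=-\frac1{8\pi^2\mpl^2L^2}\int_0^\infty d\nu\,\nu\tanh(\pi\nu)\,
\big(Z_2W_2+Z_0W_0\big),
\end{equation}
with
\begin{gather}
W_2=\frac{14+(\lambda+18)T}{6},\qquad
W_0=\frac{(\lambda-2)(4-\lambda T)}{6(\lambda+4)},\nonumber\\
T=\frac1{\lambda-2}-\frac{\pi(\lambda+4)}{6\cosh\pi\nu}.\label{W}
\end{gather}

To compare with \eqref{old}, take $N=100$ and $\eta^{cl}=0.01$. That estimate
gives $\delta\eta\simeq0.04\,\xi$, whereas \eqref{etaN} gives
$|\delta\eta|<2\times10^{-6}\,\bar Z$. Even for a single field and
$\Lambda=\mpl$, the one loop term \eqref{eta1} changes $\eta$ by only two percent
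of its value. These loops therefore impose no lower bound on $N$.

\section{Discussion}

We have obtained the order $1/N$ gravitational correction to $\eta$ in gauge
invariant form, and shown that its one loop part is zero in dimensional
regularization and a polynomial with a cutoff. Once $H$ is fixed by \eqref{vol},
the species enter only through $Z_s-1=O(N/\mpl^2)$. In dimensional
regularization their first possible effect on $\eta$ is thus of order
$N/\mpl^4$.

The absence of a logarithm can be compared with the heat kernel calculation of
\cite{BKK,KS}. In units $\mpl^2=2$, and with $Y=(\partial\phi)^2$, the one loop
divergence found there is proportional to the integral of
\begin{align}
&\tfrac{43}{60}R_{\mu\nu}R^{\mu\nu}+\tfrac1{40}R^2
-R\big(\tfrac{13}3V+\tfrac13Y+\tfrac16V''\big)\nonumber\\
&\qquad+5V^2+VY+\tfrac54Y^2-2V''Y-2V'^2+\tfrac12V''^2 .
\end{align}
On shell $R_{\mu\nu}=\frac12(Vg_{\mu\nu}+\partial_\mu\phi\,\partial_\nu\phi)$,
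and for $V=V_0+\frac12m^2\phi^2$ the combination $V''Y+V'^2$ is a total
derivative. Through order $\phi^2$ what remains is
\begin{equation}
-\tfrac{57}{20}V^2-\tfrac{57}{40}VY-\tfrac16m^2R+\tfrac12m^4
=-\tfrac{57}{80}R^2-\tfrac16m^2R+\tfrac12m^4 .
\end{equation}
Purely gravitational counterterms suffice, in agreement with \eqref{zero}. The
vanishing of the finite part cannot be seen in this way.

The results have the following limits. They concern the loops of the action
\eqref{action}. A UV completion can add local operators to it, including ones
that break the shift symmetry, so the top-down problem remains. For the same
reason the polynomial in \eqref{eta1} belongs to the stated class of cutoffs,
while the absence of logarithmic and nonpolynomial terms is unaffected by finite
local counterterms. Scalar self-couplings, such as those of M-flation, give
nongravitational loops that must be controlled separately. We have worked at an
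extremum of the potential, and have not computed the further terms that arise
when $\epsilon\neq0$. Finally, \eqref{etadef} is a property of the wavefunction.
Equal time correlators involve an additional integral over the late time
fields, so our result does not exclude the secular logarithms studied in
\cite{GMPW,GMPW2}.

\appendix
\section{Evaluation of the loop integrals}

\subsection{Tensor exchange}\label{A1}

Put $\bx=x-D$ and $\bl=\lambda+D$. Since $\nabla_\mu\nabla_\nu c=c\,\bar
g_{\mu\nu}$, a traceless $h$ acts on a radial function as
$h^{\mu\nu}\nabla_\mu\nabla_\nu F=\rho F''h_{rr}$. Here $h_{rr}$ is the component
along the geodesic that joins the two points. The exchange of $h$ therefore
contributes
\begin{equation}
-\cI\big[\rho^2G''\Phi''\,\langle h_{rr}(X)h_{rr}(Y)\rangle\big]
\end{equation}
to $\delta x$. Contact terms in $\nabla\nabla G$ do not contribute, because
$\rho\Phi''$ vanishes at $Y=X$.

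To find the correlator, let $h$ be a transverse traceless harmonic and put
$\psi=h^{\mu\nu}\nabla_\mu c\nabla_\nu c=\rho\,h_{rr}$. Using
$\nabla^2\nabla_\mu c=\nabla_\mu c$ one finds
$\nabla^2\psi=-(\lambda+2)\psi+2\psi=-\lambda\psi$. At fixed $\nu$, the function
$\langle h_{\alpha\beta}(X)\psi(Y)\rangle$ is thus a smooth scalar eigenfunction
in $Y$, with angular momentum two about $X$. Such a function is unique up to
normalization. It is the traceless part of $\nabla_\alpha\nabla_\beta w_\nu$,
differentiated at $X$, whose radial profile is $\rho w_\nu''$. The normalization
follows from isotropy,
$\langle h_{rr}^2\rangle=2\langle h_{\mu\nu}h^{\mu\nu}\rangle/[D(D+2)]$, and from
$w_\nu''(1)=\lambda\bl/[D(D+2)]$. Hence
\begin{equation}
\langle h_{rr}(X)h_{rr}(Y)\rangle=\int d\mu_2\,\cD_2\,\frac{2w_\nu''}{\lambda\bl}.
\end{equation}
Including the first term of \eqref{seagull}, the tensor sector gives
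\begin{equation}\label{tensor}
\delta x_h=-\int d\mu_2\,\cD_2\left[\frac x{2D}+\frac{2b_2}{\lambda\bl}\right],
\qquad b_2\equiv\cI[\rho^2G''\Phi''w_\nu''] .
\end{equation}

We reduce $b_2$ to $b$ by integration by parts, as is customary for flat space
Feynman integrals \cite{CT}. Write $w=w_\nu$, $t=G\Phi$, $p=G'\Phi'$ and
$q=G''\Phi''$, and define
\begin{align*}
I_1&=\cI[\rho\,t'w'], & I_2&=\cI[\rho\,p\,w], & I_3&=\cI[c\rho\,p\,w'],\\
I_4&=\cI[\rho^2p'w'], & I_5&=\cI[\rho^2p\,w''], & I_6&=\cI[\rho^2q\,w],\\
I_7&=\cI[c\rho^2q\,w'], & I_8&=\cI[c\rho^2p'w''], & I_9&=\cI[\rho^3q\,w''] .
\end{align*}
The equations \eqref{radial} give directly
\begin{equation}
I_4=xI_1-2DI_3,\qquad I_5=-\lambda I_2-DI_3,\qquad I_9=-\lambda I_6-DI_7 .
\end{equation}
They also imply $(\rho^{n+1}u')'=x\rho^nu$ and
$(\rho^{n+2}u'')'=\bx\rho^{n+1}u'$ for $u=G,\Phi$. The same holds for $w$ with
$(x,\bx)\to(-\lambda,-\bl)$. Integrating the derivative of each function on the
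left below gives the relation on its right:
\begin{equation}\label{ibp}
\begin{array}{lcl}
\rho^{n+1}t\,w' &:& I_1-\lambda b=0,\\[2pt]
\rho^{n+1}t'w &:& 2xb+2I_2+I_1=1,\\[2pt]
\rho^{n+2}p\,w' &:& xI_1-\lambda I_2-2dI_3=0,\\[2pt]
\rho^{n+2}p'w &:& 2\bx I_2+2I_6+I_4=-x,\\[2pt]
\rho^{n+3}q\,w' &:& I_9-DI_7+\bx I_4=0,\\[2pt]
\rho^{n+3}p'w'' &:& 2I_9-DI_8+2\bx I_5-\bl I_4=0,\\[2pt]
c\rho^{n+3}q\,w'' &:& I_9-2(D+1)(I_9+b_2)+\bx I_8-\bl I_7=0 .
\end{array}
\end{equation}
All seven functions fall as $c^{-d/2}$ at infinity. The two nonzero right hand
sides come from $c=1$, where $\Omega\rho^{n+1}G'\to-1$,
$\Omega\rho^{n+2}G''\to D$ and $\Phi'=x/D$. Solving the relations in order, we
find
\begin{align}
2I_2&=1-(\lambda+2x)b,\nonumber\\
d\,I_4&=\lambda\,(DI_2-xb),\nonumber\\
2d\,I_5&=-\lambda\,\big[(D-2)I_2+Dxb\big],\label{solve}\\
4I_9&=\lambda\,(x+2\bx I_2)+(\lambda-2\bx)I_4,\nonumber\\
2D(D+1)\,b_2&=\big[2x-\lambda-2D(D+2)\big]I_9+2\bx^2I_5-2\bx\bl I_4 .\nonumber
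\end{align}
Substituting the first four lines into the last gives
\begin{equation}
b_2=\frac{\lambda}{16(D^2-1)}\left[\lambda Qb-\lambda^2-2d^2\lambda
-\Big(8-\frac4D\Big)x\lambda-4(D^2-1)x\right],
\end{equation}
with $Q$ as in \eqref{F2}. Inserting this and \eqref{measure} in \eqref{tensor},
\begin{equation}
\delta x_h=-\int d\mu\,\frac{n\lambda\,\cD_2}{8d\,(\lambda-2n)}
\big[Qb-\lambda-2d^2+8nx\big].
\end{equation}
By \eqref{Z} this is the $F_2$ term of \eqref{master}. The $F_0$ term is the sum
of the $\omega$ exchange and the second term of \eqref{seagull}.

\subsection{The one loop integral in dimensional regularization}\label{A2}

Take $3<D<4$, so that $\frac12<n<1$. Near $c=1$ the functions below are sums of
an analytic part and a series in noninteger powers of $c-1$. In dimensional
regularization the value at $c=1$ is that of the analytic part, and integrals
over $c$ are Hadamard finite parts. Integration by parts holds with these
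boundary values. Let $t_*$ be the value of $t=G\Phi$ at $c=1$ in this sense.

The kernels of $1/(\lambda-2n)$ and $1/(\lambda+D)$ are
\begin{equation}
G_-=\frac{\rho^{-n}}{2n\Omega},\qquad
G_+=\frac c\Omega\int_c^\infty\frac{dc'}{c'^2\rho(c')^{n+1}} .
\end{equation}
Indeed, they solve $\cL G_-=-2nG_-$ and $\cL G_+=DG_+$, they have the
singularity prescribed in \eqref{radial}, and for $D>3$ they have the faster of
the two possible falloffs. Spectral inversion and Parseval's identity give
\begin{gather}
\int d\mu\,b=t_*,\qquad\int\frac{d\mu}{\lambda-2n}=0,\qquad
\int\frac{d\mu}{\lambda+D}=\frac1\Omega\int_1^\infty\frac{dc}{c^2\rho^{n+1}}
\equiv\gamma,\nonumber\\
\int\frac{d\mu\;b}{\lambda-2n}=\frac1{2n}\int_1^\infty dc\,t,\qquad
\int\frac{d\mu\;b}{\lambda+D}=\cI[tG_+].\label{five}
\end{gather}

Put $a=\rho G'\Phi'$ and $\sigma=nct'+a-(n+x)t$. The equations for $G$ and
$\Phi$ imply
\begin{equation}
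\cL t=2xt+2a,\qquad(a-xt)'=-\frac{2d\,c\,a}{\rho}.
\end{equation}
With these one verifies by differentiation the two identities
\begin{align}
\big(\rho^{n+1}\sigma\big)'&=-2J\,c\rho^nt,\label{id1}\\
\frac\sigma{c^2}+n(4x+2d-1)\,t&=\left[\frac{nt+\rho(a-xt)}c
+(2d-1)\Big(\frac{\rho t'}2+nct\Big)\right]'.\label{id2}
\end{align}
At $c=1$ we have $\rho^{n+1}\sigma=-n/\Omega$. Exchanging the order of the two
integrals in $\cI[tG_+]$ and using \eqref{id1},
\begin{equation}\label{Gplus}
-2J\,\cI[tG_+]=\int_1^\infty dc\,\frac{\sigma}{c^2}+n\gamma .
\end{equation}
We now integrate \eqref{partial} with the help of \eqref{five} and
\eqref{Gplus}. The terms containing $\gamma$ cancel, leaving
\begin{equation}
d\int d\mu\,(F_2+F_0)=2dJ\,t_*+\frac Jn\int_1^\infty dc
\left[\frac\sigma{c^2}+n(4x+2d-1)\,t\right].
\end{equation}
The bracket on the right of \eqref{id2} falls as $c^{1-d}$ at infinity. Its
value at $c=1$ is $nt_*+(2d-1)nt_*=2dn\,t_*$. The last integral is therefore
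$-2dn\,t_*$, and
\begin{equation}\label{vanish}
\int d\mu\,(F_2+F_0)=0 .
\end{equation}
This proves \eqref{zero}.

\subsection{The one loop integral with a cutoff}\label{A3}

Near $c=1$ we have $a\simeq-(2nx/D)\,t$. Hence $\cL t=(4x/D)\,t$, up to a
remainder whose nonanalytic part is of order $\rho^{1-n}$, or $\ln\rho$ at
$D=4$. The spectral transform of such a remainder is $O(\lambda^{-2})$. The
first two lines of \eqref{ibp} say that $\cI[w\,\cL t]=1-\lambda b$, so
\begin{equation}\label{blarge}
b=\frac1\lambda-\frac{4x}{D\lambda^2}+O(\lambda^{-3}),
\end{equation}
uniformly for $D$ near $4$. At $D=4$, inserting this in \eqref{F2} and
\eqref{F0} gives the limits $(\lambda-2)F_2\to5x/2$ and $(\lambda-2)F_0\to x/2$
used in section 3. For general $D$, inserting it in \eqref{partial} gives
\begin{equation}\label{asym}
F_2+F_0=\frac{x\,d}{\lambda-2n}+\frac{(D-4)\,d\,xJ}{n(n+1)}\,\frac1{\lambda^2}
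+E_D,\qquad E_D=O(\lambda^{-3}).
\end{equation}
The integral of $E_D$ converges and is continuous at $D=4$. The first term
integrates to zero by \eqref{five}, and
$\int d\mu\,\lambda^{-2}=1/[8\pi^2(4-D)]+O(1)$. Letting $D\to4$ in
\eqref{vanish} therefore gives
\begin{equation}\label{E4}
\int d\mu\,E_4=\frac{3x(x+2)}{16\pi^2}.
\end{equation}
In exactly four dimensions $F_2+F_0=3x/(\lambda-2)+E_4$, so only the first term
needs the cutoff. Using $\int_0^\infty d\nu\,\nu\,(1-\tanh\pi\nu)=1/24$,
\begin{equation}\label{quad}
\int d\mu\,\frac{f(\lambda/\Lambda^2L^2)}{\lambda-2}
=\frac1{8\pi^2}\left(\frac{\Lambda^2L^2}2-\frac98-\frac1{24}\right)+o(1).
\end{equation}
Adding $3x$ times \eqref{quad} to \eqref{E4} and multiplying by $-\kappa^2$
gives \eqref{dxcut}.

\subsection{The slow-roll weights}\label{A4}

Set $D=4$. At $x=0$ the propagator obeys $G'=-1/(\Omega\rho^2)$. To first order
in $x$, the equation $(\rho^2\Phi')'=x\rho\Phi$ gives
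$\Phi'=x(c+2)/[3(c+1)^2]$. The first line of \eqref{solve} then becomes
\begin{equation}\label{bsmall}
b=\frac{1+xT}{\lambda+2x}+O(x^2),\qquad
T=\frac23\int_1^\infty dc\,\frac{c+2}{(c+1)^2}\,w_\nu .
\end{equation}
Let $y=\lambda-2$ and let $P=P_{-1/2+i\nu}$ be the Legendre function, so that
$w_\nu=-2P'/y$. Mehler's integral is
\begin{equation}
\int_1^\infty dc\,\frac{P(c)}{c+s}=\frac{\pi P(s)}{\cosh\pi\nu}.
\end{equation}
We integrate by parts in $T$ and use the first two $s$-derivatives of this
formula at $s=1$, where $P'=-y/2$ and $P''=y(y+2)/8$. The result is
\begin{equation}
T=-\frac4{3y}\left[-\frac34+\frac{\pi}{\cosh\pi\nu}\,\frac{y(y+6)}8\right],
\end{equation}
which is the function in \eqref{W}. Inserting \eqref{bsmall} in \eqref{F2} and
\eqref{F0} gives $(\lambda-2)F_s=xW_s+O(x^2)$, and hence \eqref{slow}.

This provides a test of the cancellation that does not use dimensional
regularization. From \eqref{W},
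\begin{equation}
W_2+W_0-3=\frac{20}{y(y+6)}-\frac{2\pi(y+5)}{3\cosh\pi\nu}.
\end{equation}
Integrated against $\nu\tanh(\pi\nu)\,d\nu$, the two terms give $5$ and $-2$.
Thus $\int d\mu\,E_4=3x/(8\pi^2)+O(x^2)$, in agreement with \eqref{E4}.

\end{document}
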